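\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\W}{\mathbin{\mathsf{W}}}
\newcommand{\AX}{\mathsf{AX}\,}
\newcommand{\AG}{\mathsf{AG}\,}
\newcommand{\AF}{\mathsf{AF}\,}
\newcommand{\cls}{\mathit{cls}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Avg}{\mathit{Avg}}
\newcommand{\Dist}{\mathit{Dist}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\pctlg}{\mathrm{PCTL}^{\geq}}
\newcommand{\pctls}{\mathrm{PCTL}_{\mathit{safe}}}
\newcommand{\pctlx}{\mathrm{PCTL}_{\mathsf{X}}}
\newcommand{\Cantor}{\mathcal{C}}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1.}\ }

\begin{document}
\title{No Effective Syntax for Safety or Liveness\\ in Probabilistic CTL}
\author{Claude}
\date{Autonomous unpublished manuscript}
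\institute{}
\maketitle

\begin{abstract}
This paper determines how far the safety and liveness properties of probabilistic CTL (PCTL) can be characterised syntactically.
We give a counterexample to the theorem of Katoen, Song and Zhang that their safe fragment is complete, and prove that completeness does hold up to countable conjunction, for formulas with non-strict lower bounds.
No effective repair exists: every effective language of safety properties misses one that is expressible in PCTL.
For liveness, the existence of a sound and complete fragment was left open and linked to satisfiability.
We show that liveness is $\Pi^1_2$-complete, whereas satisfiability is $\Sigma^1_1$-complete.
Hence no such fragment exists, even if its definition may use satisfiability tests.
Finally, the decomposition of a formula into a safe and a live part cannot in general be carried out inside PCTL.
\end{abstract}

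\section{Introduction}

A safety property is refuted by a finite observation whenever it fails, and a liveness property is never refuted by one.
This distinction goes back to Lamport~\cite{Lamport}.
Alpern and Schneider~\cite{AS} identified the two classes with the closed and the dense sets, and deduced that every property is the intersection of one of each kind.
Manolios and Trefler~\cite{MT} carried the theory over to branching time.
For LTL, much of it is reflected in the syntax.
Sistla~\cite{Sistla} gave fragments for several classes of properties, the fragment built from next and weak until expresses every LTL safety property~\cite{CMP}, and the decomposition can be performed within LTL~\cite{MDB}.

For Markov chains, the standard branching-time logic is PCTL~\cite{HJ}.
Safe fragments of it are used in the study of simulation~\cite{BKHW}, abstraction refinement~\cite{CV} and synthesis~\cite{OHB}.
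Katoen, Song and Zhang~\cite{KSZ} defined safety and liveness semantically, for sets of probabilistic trees, and asked which formulas correspond to these notions.
They proved that a fragment $\pctls$ is \emph{sound}: all its formulas are safe.
They also stated that it is \emph{complete}: every safe formula without strict bounds has an equivalent in $\pctls$.
For liveness they gave one sound and one complete fragment, and attributed the difficulty of having both to the satisfiability problem.
Their decomposition algorithm handles unnested formulas with non-strict bounds.

Chodil and Ku\v{c}era~\cite{CK24,CK25} have since proved that PCTL satisfiability is $\Sigma^1_1$-hard.
It follows easily that recognising safe or live formulas is highly undecidable.
This does not settle the existence of a safe fragment, which only has to contain \emph{some} equivalent of each safe formula.
Nor does it exclude a live fragment defined with satisfiability tests, as envisaged in~\cite{KSZ}.
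We settle both questions.
Let $\pctlg$ consist of the formulas in positive normal form whose bounds all have the form $\geq q$.
The contributions of this paper are:
\begin{itemize}
\item A safe $\pctlg$-formula with no equivalent in $\pctls$. The completeness theorem of~\cite[Sect.~5.2]{KSZ} is thus false as stated.
\item A corrected theorem: a $\pctlg$-formula is safe iff it is equivalent to a countable conjunction of $\pctls$-formulas, and the next operator suffices for these.
\item A proof that no $\Sigma^1_1$ set of safe formulas is complete, in PCTL or in any other effective language. This is optimal, as the set of all safe formulas is $\Pi^1_1$.
\item A proof that liveness is $\Pi^1_2$-complete, so that no $\Sigma^1_2$ set of live formulas is complete. This is optimal as well. On finitely branching trees the complexity drops to $\Sigma^1_1$-complete.
\item Formulas showing that decomposition inside PCTL fails as soon as either strict bounds or nesting are admitted.
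\end{itemize}
The idea of storing a counter in probabilities that lie in convex position is due to Chodil and Ku\v{c}era.
We use our own version of it, based on variances, because we need control over the topology of the set of models and over real-valued outputs.

\paragraph{Organisation of the paper}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:machines} encodes counter machines.
Safety, liveness and decomposition are treated in Sections~\ref{sec:safety}, \ref{sec:liveness} and~\ref{sec:dec}.
Section~\ref{sec:concl} concludes.
The proofs are given in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Probabilistic Trees}

We use the definitions of~\cite{KSZ}.
A \emph{probabilistic tree} (PT) is a countably branching rooted tree in which each node $s$ has a label $L(s)\subseteq\AP$, and each inner node has a distribution $P(s,\cdot)$ with full support on its children.
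The set $\AP$ is finite, and the root has depth $0$.
A PT is \emph{total} if it has no leaves, and \emph{finite-depth} if the depths of its nodes are bounded.
A finite-depth PT is a \emph{prefix} of the PTs obtained by growing it at its leaves, which are its \emph{extensions}.
We write $T|n$ for the part of $T$ up to depth $n$.
A total PT is a Markov chain (MC), and a state of an MC is identified with its unfolding.
We write $\Pr_s$ and $\E_s$ for probability and expectation over the paths $\pi=\pi[0]\pi[1]\ldots$ from $s$.

\begin{definition}[Safety and liveness]
A \emph{property} $P$ is a set of total PTs.
Its closure $\cls(P)$ consists of the total PTs $T$ such that, for every $n$, some $T'\in P$ has $T'|n=T|n$.
The property is \emph{safe} if $P=\cls(P)$, and \emph{live} if every finite-depth PT has an extension in $P$.
\end{definition}

\subsection{Probabilistic CTL}

PCTL formulas are built from atomic propositions by Boolean connectives and the operators $[\X\Phi]_{\bowtie q}$, $[\Phi_1\U\Phi_2]_{\bowtie q}$ and $[\Phi_1\W\Phi_2]_{\bowtie q}$, where ${\bowtie}\in\{<,\leq,\geq,>\}$.
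A node $s$ satisfies $[\varphi]_{\bowtie q}$ iff $\Pr_s(\varphi)\bowtie q$.
Bounds $q\in[0,1]$ are rational, unless we say that real bounds are allowed.
A formula is identified with the set of its models, that is, the total PTs whose root satisfies it.
We use $\Diamond$ and $\Box$ as usual, and abbreviate
\[
\AX\Phi=[\X\Phi]_{\geq1},\qquad \AG\Phi=[\Box\Phi]_{\geq1},\qquad \AF\Phi=[\Diamond\Phi]_{\geq1}.
\]

\begin{definition}[Fragments]
The fragment $\pctlg$ is given by the grammar
\[
\Phi::=a\mid\neg a\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid[\X\Phi]_{\geq q}\mid[\Phi\W\Phi]_{\geq q}\mid[\Phi\U\Phi]_{\geq q}.
\]
Omitting $\U$ yields $\pctls$, and omitting both $\U$ and $\W$ yields $\pctlx$.
\end{definition}
In~\cite{KSZ}, $\pctls$ also contains $[\Phi_1\U\Phi_2]_{\leq q}$ whenever it contains $\neg\Phi_1$ and $\neg\Phi_2$.
This adds nothing, as that formula is equivalent to $[\neg\Phi_2\W(\neg\Phi_1\wedge\neg\Phi_2)]_{\geq1-q}$.
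Every $\pctls$-formula is safe~\cite[Sect.~5.2]{KSZ}.
Unrestricted use of $\leq$ would make negation definable, by $[\mathit{false}\U\Phi]_{\leq0}$.
So $\pctlg$ is the narrowest reading of ``PCTL without strict bounds''.

\subsection{The Analytical Hierarchy}

PTs are coded by reals.
The relation $T\models\Phi$ is $\Delta^1_1$, also when real bounds are allowed.
We use the following standard facts~\cite{Mos,Sacks}.
\begin{description}
\item[(F1)] Every $\Sigma^1_1$ set of infinite sequences is, uniformly, the projection of the set of infinite branches of a computable tree. The existence of a branch is $\Sigma^1_1$-complete. Every $\Pi^1_2$ subset of $\N$ has the form $\{n\mid\forall y\in2^\omega.\,(n,y)\in B\}$ with $B\in\Sigma^1_1$.
\item[(F2)] Disjoint $\Sigma^1_1$ sets are separated by a $\Delta^1_1$ set. Every $\Pi^1_1$ relation between reals and natural numbers contains the graph of a $\Pi^1_1$ partial function with the same domain.
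\item[(F3)] For every $\Delta^1_1$ set $H\subseteq\N$, some computable tree over $\N$ has exactly one infinite branch, and this branch is not computable from $H$.
\end{description}
Fact (F3) holds because the jump of $H$ is computable from a $\Pi^0_2$ singleton~\cite[Ch.~II]{Sacks}.
We also use that a bounded random vector lying almost surely in a convex set $K\subseteq\mathbb{R}^d$ has its mean in $K$, whether or not $K$ is closed.

\section{Counter Machines in PCTL}\label{sec:machines}

\begin{definition}[Machine]
A \emph{machine} of dimension $k\geq0$ has a finite nondeterministic control graph with an initial state, and finitely many counters, initially $0$.
Each transition increments a counter, decrements a positive counter, asserts that counter $j$ is zero ($\zero_j$), or emits a vector in $\{0,1\}^k$.
A \emph{run} is an infinite executable sequence of transitions.
It is \emph{productive} if it emits infinitely often.
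The emitted vectors are then the binary digits of its \emph{output} $o(w)\in[0,1]^k$.
\end{definition}
We assume that the control graph starts with $\zero_j$ for each $j$ in turn, and that every run contains every $\zero_j$ infinitely often.
The latter is arranged by moving each counter to a spare counter and back after every transition.

Machines can search computable trees, as in~\cite{Harel}.
The machine guesses the next entry of a branch by an incrementing loop, checks deterministically that it is still in the tree, blocks if it is not, and emits otherwise.
Productive runs then correspond bijectively and computably to infinite branches.
By (F1), every $\Sigma^1_1$ subset of $[0,1]^k$ is the set of outputs of a machine.

In the formulas below, the label of each node names one transition, called its \emph{letter}.
Every path thus spells a sequence of transitions.

\begin{lemma}[Simulation]\label{lem:sim}
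From a machine $M$ of dimension $k$ one can compute $\Phi_M\in\pctlg$, with designated propositions $r_1,\dots,r_k$, such that:
\begin{enumerate}
\item In every model, almost every path spells a productive run $w$, and the vector $(\Pr(\X r_i))_{i\leq k}$ equals $\E\,o(w)$.
\item For every productive run $w$, and for every run $w$ if $k=0$, there is a finitely branching total PT $T_M(w)$ all of whose paths spell $w$. It satisfies $\Phi_M$ iff $w$ is productive.
\item If $k=0$, then $T_M(w)|n$ is computable from a finite initial part of $w$.
\item If $M$ has exactly one productive run, then $\Phi_M$ is safe.
\end{enumerate}
\end{lemma}

For liveness we need quantities that no prefix can influence.
Given propositions $e_1,\dots,e_k$, put $\val(s)=(\Pr_s(\Diamond\AG e_i))_{i\leq k}$.
At every node,
\begin{equation}\label{eq:harm}
\val(s)=\textstyle\sum_t P(s,t)\,\val(t).
\end{equation}

\begin{lemma}[Averages]\label{lem:avg}
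From an index of a convex $\Sigma^1_1$ set $Y\subseteq[0,1]^k$ one can compute $\Avg_Y\in\pctlg$ such that:
\begin{enumerate}
\item If $s\models\Avg_Y$, then $\val(s)\in Y$.
\item For every $y\in Y$, every finite-depth PT extends to a model of $\Avg_Y$ whose root has value $y$, and in which every path satisfies $\Diamond\AG e_i$ or $\Diamond\AG\neg e_i$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{remark}
We introduce fresh propositions freely, but one sufficiently large finite $\AP$ serves for the whole paper.
Only boundedly many dimensions $k$ occur, and for each of them a single machine suffices.
It first guesses the index of a computable tree, and the formula prescribes this finite part of the run by nested $\AX$ operators.
\end{remark}

\section{Safety PCTL}\label{sec:safety}

\subsection{The Safe Fragment is Incomplete}

\begin{example}[A safety property outside $\pctls$]
Let
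\[
\Phi_0=[\Diamond b]_{\geq1/2}\ \wedge\ \AX\AX\AX\AG\neg b .
\]
The second conjunct is safe.
On its models, the first conjunct depends only on the prefix of depth $2$.
So $\Phi_0$ is safe, although its first conjunct is not.
\end{example}

\begin{theorem}\label{thm:example}
No $\pctls$-formula is equivalent to $\Phi_0$, even if real bounds are allowed and only finite MCs are considered.
\end{theorem}
The argument for completeness in~\cite{KSZ} is a structural induction that omits the Boolean connectives.
The example shows that safety does not pass from a conjunction to its conjuncts.

\subsection{Completeness up to Countable Conjunction}

\begin{theorem}\label{thm:conj}
A $\pctlg$-formula, with real bounds allowed, is safe iff it is equivalent to the conjunction of all $\pctlx$-formulas that it implies.
\end{theorem}
Safety only asks that each violation has a prefix which, with its exact probabilities, cannot be extended to a model.
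Theorem~\ref{thm:conj} says much more.
The violation is witnessed by finitely many strict inequalities on one-step probabilities, and so it survives small perturbations.
The restriction to $\pctlg$ is needed: $[\X b]_{>0}$ is safe, but it is not a conjunction of $\pctls$-formulas (see the proof of Theorem~\ref{thm:example}).

\subsection{No Effective Syntax}

One might hope to restore completeness by a larger fragment, or by passing to a richer logic.
The next definition covers both possibilities.

\begin{definition}[Effective language]
An \emph{effective language} is a set $\mathcal L\subseteq\N$ of names, each denoting a property $P_e$, such that the relations ``$e\in\mathcal L$ and $T\in P_e$'' and ``$e\in\mathcal L$ and $T\notin P_e$'' are both $\Sigma^1_1$.
\end{definition}
Every decidable, recursively enumerable or $\Sigma^1_1$ set of PCTL formulas is an effective language.
So is every such set of PCTL$^*$ formulas, and so is the language of recursively enumerable conjunctions of PCTL formulas.

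\begin{theorem}\label{thm:nosafe}
If all properties of an effective language are safe, then some safe $\pctlg$-formula is equivalent to none of them.
\end{theorem}
In particular, the conjunction in Theorem~\ref{thm:conj} cannot always be replaced by a recursively enumerable one.
The class $\Sigma^1_1$ cannot be replaced by $\Pi^1_1$, since the set of all safe formulas is trivially sound and complete:

\begin{theorem}\label{thm:safecompl}
Safety is $\Pi^1_1$-complete, both for PCTL and for $\pctlg$.
\end{theorem}

\section{Liveness PCTL}\label{sec:liveness}

Liveness has the form ``every prefix has a suitable extension''.
We show that the universal quantifier is essential.
The obstacle is that an extension can only check convex conditions on a prefix, while we need to check that the prefix lies on a parabola.
We overcome it by a family of prefixes that can be singled out by convex conditions alone, and whose members are necessarily infinitely branching.

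\subsection{Convex Tests}

Fix two propositions, and call their four valuations $\Gamma=\{\mathsf a,\mathsf b,\mathsf c,\mathsf h\}$.
The \emph{colour} of a node is its valuation in $\Gamma$.
A PT is \emph{deep} if it has no leaf of depth $0$ or $1$.

\begin{definition}[Test]
A \emph{test} consists of a finite set $J$ of classes and convex $\Sigma^1_1$ sets $K_j\subseteq\Dist(\Gamma)$, for $j\in J$, and $K\subseteq\Dist(J\times\Gamma\times\Gamma)$.
A deep PT \emph{passes} it if each child $t$ of the root can be given a class $j(t)$ such that:
\begin{enumerate}
\item for each $t$, the distribution of the colour of a random child of $t$ is in $K_{j(t)}$;
\item the joint distribution of the class of $\pi[1]$ and the colours of $\pi[1]$ and $\pi[2]$ is in $K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:test}
From a test one can compute a $\pctlg$-formula such that a deep finite-depth PT extends to a model iff it passes the test.
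\end{lemma}

\subsection{Regular Prefixes}

Let $\lambda=1/4$, $\kappa=10^{-4}$ and $\rho=\sqrt{\lambda\kappa}=1/200$.
Let $m$ be the rational number with $\frac m{1-\lambda}+\frac m{1-\kappa}+\frac m{1-\rho}=1$, and put $\alpha_*=\frac m{1-\lambda}$.
Consider a deep PT and a set $S$ of children of its root.
Define $\alpha(S)$, $\beta(S)$, $\gamma(S)$ and $\eta(S)$ as the probabilities that $\pi[1]\in S$ and the colour of $\pi[2]$ is in $\{\mathsf a,\mathsf b\}$, $\{\mathsf b\}$, $\{\mathsf c\}$ and $\{\mathsf h\}$, respectively.
Let $V$ be the set of all children of the root, and $D$ the set of those of colour $\mathsf a$.

\begin{definition}[Regular PT]
A deep PT is \emph{regular} if the following hold.
\begin{description}
\item[(R1)] $\alpha(V)=\alpha_*$, $\gamma(V)=\frac m{1-\kappa}$ and $\beta(V)=\alpha(D)$.
\item[(R2)] $\eta(\{t\})^2\geq\alpha(\{t\})\,\gamma(\{t\})$ for every $t\in V$.
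\item[(R3)] For all disjoint $S,S'\subseteq V$ with $\alpha(S')\leq\alpha(S)$, writing $Z=S\cup S'$:
\begin{enumerate}
\item[(a)] $\alpha(S')\leq\lambda\,\alpha(Z)$ and $\gamma(S')\leq\kappa\,\gamma(Z)$;
\item[(b)] if $\alpha(S')>\alpha(Z)/10$, then $\alpha(S')\geq\lambda(1-\lambda)\alpha(Z)$ and $\gamma(S')\geq\kappa(1-\kappa)\gamma(Z)$;
\item[(c)] if $\alpha(S')=\lambda\,\alpha(Z)$, then $\beta(S')=\lambda\,\beta(Z)$.
\end{enumerate}
\end{description}
Its \emph{parameter} is $\alpha(D)/\alpha_*$.
\end{definition}

Let $\Cantor$ be the Cantor set $\{\sum_{i\in I}(1-\lambda)\lambda^i\mid I\subseteq\N\}$.

\begin{lemma}[Rigidity]\label{lem:rigid}
The parameter $x$ of a regular PT lies in $\Cantor$ and satisfies $\beta(D)/\alpha_*=x^2$.
Every $x\in\Cantor$ is the parameter of a regular PT $H_x$ of depth $2$, and $H_x$ is a Borel function of $x$.
\end{lemma}

Irregularity is detected by finitely many tests.
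On regular PTs, a convex test can then check an arbitrary $\Sigma^1_1$ condition on the parameter.

\begin{proposition}\label{prop:lambda}
From an index of a $\Sigma^1_1$ set $Y\subseteq\Cantor$ one can compute $\Lambda_Y\in\pctlg$ such that a deep finite-depth PT extends to a model of $\Lambda_Y$ iff it is not regular or its parameter is in $Y$.
\end{proposition}

\subsection{The Complexity of Liveness}

\begin{theorem}\label{thm:live}
Liveness is $\Pi^1_2$-complete, both for PCTL and for $\pctlg$.
\end{theorem}

\begin{corollary}\label{cor:nolive}
Let $\mathcal F$ be a $\Sigma^1_2$ set of live formulas, with real bounds allowed.
Then some live $\pctlg$-formula is not equivalent to, and not even implied by, any member of $\mathcal F$.
\end{corollary}
A fragment generated by finitely many rules is $\Sigma^1_2$, even if the rules have side conditions that test satisfiability, validity or equivalence.
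Thus no refinement of this kind of the fragments in~\cite[Sect.~6]{KSZ} is both sound and complete.

The connection with satisfiability suggested in~\cite{KSZ} becomes exact if infinite branching is excluded from the definitions.

\begin{theorem}\label{thm:finite}
If all PTs are required to be finitely branching, then liveness is $\Sigma^1_1$-complete, both for PCTL and for $\pctlg$, and no $\Pi^1_1$ set of formulas is sound and complete for it.
\end{theorem}
The results of Section~\ref{sec:safety} hold under this restriction too, with the same proofs.

\section{Decomposition}\label{sec:dec}

Every property is the intersection of a safety and a liveness property.
For unnested formulas without strict bounds, both can be chosen in PCTL~\cite[Sect.~5.1]{KSZ}.
It is argued there that, with strict bounds, the closure need not be expressible.
That leaves open whether some other safety property could take its place.
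We show that neither restriction can be dropped, even if the live part is arbitrary.

\begin{theorem}\label{thm:dec}\
\begin{enumerate}
\item The formula $[a\U b]_{>0}$ is not the intersection of a safe PCTL formula, with real bounds allowed, and a liveness property.
\item Some $\pctlg$-formula is not the intersection of a Borel safety property and a liveness property.
\end{enumerate}
\end{theorem}

\section{Conclusions}\label{sec:concl}

Neither safety nor liveness in PCTL has an effective syntax.
The table gives the exact complexities, and the classes in which no sound and complete fragment exists.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & complexity & no fragment in\\
\hline\hline
safety & $\Pi^1_1$-complete & $\Sigma^1_1$\\
liveness & $\Pi^1_2$-complete & $\Sigma^1_2$\\
liveness, finite branching & $\Sigma^1_1$-complete & $\Pi^1_1$\\
\hline
\end{tabular}
\end{center}
What remains of the syntactic characterisation of safety is Theorem~\ref{thm:conj}.
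One case is not covered here.
Theorem~\ref{thm:nosafe} concerns countable languages, so it does not apply to grammars whose bounds range over all reals.
For such grammars we have refuted only the completeness of $\pctls$.

\begin{thebibliography}{99}
\bibitem{AS} B.~Alpern and F.~B.~Schneider. Recognizing safety and liveness. \emph{Distributed Computing} 2, 1987.
\bibitem{BK} C.~Baier and J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.
\bibitem{BKHW} C.~Baier, J.-P.~Katoen, H.~Hermanns and V.~Wolf. Comparative branching-time semantics for Markov chains. \emph{Information and Computation} 200, 2005.
\bibitem{BFKK} T.~Br\'azdil, V.~Forejt, J.~K\v{r}et\'insk\'y and A.~Ku\v{c}era. The satisfiability problem for probabilistic CTL. LICS 2008.
\bibitem{CV} R.~Chadha and M.~Viswanathan. A counterexample-guided abstraction-refinement framework for Markov decision processes. \emph{ACM TOCL} 12, 2010.
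\bibitem{CMP} E.~Chang, Z.~Manna and A.~Pnueli. Characterization of temporal property classes. ICALP 1992.
\bibitem{CK24} M.~Chodil and A.~Ku\v{c}era. The general and finite satisfiability problems for PCTL are undecidable. arXiv:2404.10648, 2024.
\bibitem{CK25} M.~Chodil and A.~Ku\v{c}era. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. ICALP 2025. arXiv:2504.19207.
\bibitem{HJ} H.~Hansson and B.~Jonsson. A logic for reasoning about time and reliability. \emph{Formal Aspects of Computing} 6, 1994.
\bibitem{Harel} D.~Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. \emph{J.~ACM} 33, 1986.
\bibitem{KSZ} J.-P.~Katoen, L.~Song and L.~Zhang. Probably safe or live. CSL-LICS 2014. Section numbers refer to arXiv:1401.7171.
\bibitem{Lamport} L.~Lamport. Proving the correctness of multiprocess programs. \emph{IEEE Trans.\ Software Engineering} 3, 1977.
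\bibitem{MT} P.~Manolios and R.~Trefler. Safety and liveness in branching time. LICS 2001.
\bibitem{Mos} Y.~N.~Moschovakis. \emph{Descriptive Set Theory}, 2nd edition. AMS, 2009.
\bibitem{OHB} G.~Ohlmann, E.~Hamel-De le Court and F.~Belardinelli. Synthesis of safety specifications for probabilistic systems. arXiv:2511.16579, 2025.
\bibitem{MDB} G.~Petric Mareti\'c, M.~Torabi Dashti and D.~Basin. LTL is closed under topological closure. \emph{Information Processing Letters} 114, 2014.
\bibitem{Sacks} G.~E.~Sacks. \emph{Higher Recursion Theory}. Springer, 1990.
\bibitem{Sistla} A.~P.~Sistla. Safety, liveness and fairness in temporal logic. \emph{Formal Aspects of Computing} 6, 1994.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Counter Machines}

\proofof{Lemma~\ref{lem:sim}}
\emph{Linear constraints.}
Let $f$ be a rational-valued function of three valuations of some given propositions.
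Using auxiliary propositions, $\pctls$ can enforce
\begin{equation}\label{eq:lin}
\E_s\,f\big(L(\pi[0]),L(\pi[1]),L(\pi[2])\big)\geq0\quad\text{at every node }s.
\end{equation}
To see this, scale $f$ so that $f'=\frac12+f$ has values in $[0,1]$.
Require that exactly one of the phase propositions $p_0,\dots,p_3$ holds at each node, namely the one giving its depth modulo $4$.
Take a fresh proposition $c_f$, and put under $\AG$ the formulas
\begin{gather*}
A\to\AX\Big(B\to\AX\big(C\to[\X c_f]_{\geq f'(A,B,C)}\wedge[\X\neg c_f]_{\geq1-f'(A,B,C)}\big)\Big),\\
p_i\to[\neg p_{i+3}\W(p_{i+3}\wedge c_f)]_{\geq1/2},
\end{gather*}
for all valuations $A,B,C$ and all $i$ modulo $4$.
The first group makes $\Pr_s(\pi[3]\models c_f)$ equal to $\E_sf'$.
The second says that this probability is at least $\frac12$.
Conversely, a PT satisfying~\eqref{eq:lin} is turned into a model by adding the phases and drawing each $c_f$ independently with the prescribed probability.

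\emph{Registers.}
Call a sequence $w$ of transitions \emph{fair} if it contains every $\zero_j$ infinitely often and, in case $k>0$, emits infinitely often.
Let $I_j(w)$ and $D_j(w)$ count the increments and decrements of counter $j$ before the first $\zero_j$ in $w$.
For fair $w$, let $v(w)$ be the vector with coordinates
\[
v_{jab}(w)=2^{-aI_j(w)-bD_j(w)}\quad(a,b\in\N,\ 1\leq a+b\leq2),
\qquad v_i(w)=o(w)_i\quad(1\leq i\leq k).
\]
Then $v(\sigma w)=F_\sigma(v(w))$ for a rational affine map $F_\sigma$ of the unit cube into itself.
An increment of counter $j$ multiplies coordinate $jab$ by $2^{-a}$, a decrement multiplies it by $2^{-b}$, and $\zero_j$ sets it to $1$.
Emitting $d$ maps coordinate $i$ from $y_i$ to $(d_i+y_i)/2$.
All other coordinates are unchanged.
For fair $w$, we have $F_{w_0}\circ\dots\circ F_{w_n}(y)\to v(w)$ uniformly in $y$.

\emph{The formula.}
Introduce a proposition $r_\ell$ for each coordinate $\ell$, and let $r(t)$ be the vector of their truth values at node $t$.
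Let $\Psi_M\in\pctls$ say that each node has exactly one letter, that the letters follow the control graph from the initial state, and that at each node $s$, with letter $\sigma$:
\begin{enumerate}
\item[(a)] $\E_s\big[r(\pi[1])-F_\sigma(r(\pi[2]))\big]=0$;
\item[(b)] $\E_s\big[(r_{j20}-2r_{j11}+r_{j02})(\pi[2])\big]=0$ if $\sigma$ is a $\zero_j$-transition;
\item[(c)] $\E_s\big[(r_{j10}-r_{j01})(\pi[1])\big]\geq0$ for all $j$.
\end{enumerate}
These are conjunctions of constraints of the form~\eqref{eq:lin}.
Put
\[
\Phi_M=\Psi_M\wedge\AG\AF\mathit{emit}\wedge\textstyle\bigwedge_j\AG\AF\zero_j .
\]

\emph{Item 1.}
In a model, almost every path from every node is fair and emits infinitely often.
Let $u(s)=\E_s\,r(\pi[1])$.
By (a), $u(s)=F_\sigma(\sum_tP(s,t)u(t))$.
Iterating and applying dominated convergence gives $u(s)=\E_s\,v(w)$, where $w$ is spelled by the path from $s$.
In particular, $\Pr(\X r_i)=\E\,o(w)_i$ at the root.

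Let $c_j(s)$ be the number of increments minus the number of decrements of counter $j$ strictly above $s$.
We show that $c_j\geq0$ everywhere and that $c_j=0$ at $\zero_j$-nodes.
This is clear up to the first $\zero_j$-node on each path.
Let $s$ be a $\zero_j$-node with $c_j(s)=0$.
Constraint (b) reads
\[
\textstyle\sum_tP(s,t)\,\E_t\big(2^{-I_j}-2^{-D_j}\big)^2=0 .
\]
So $I_j=D_j$ almost surely from every child of $s$.
Let $s'$ be a node below $s$ with no $\zero_j$-node strictly between them.
Then $D_j-I_j=c_j(s')$ almost surely from $s'$.
Constraint (c) at $s'$ gives $(1-2^{-c_j(s')})\,\E_{s'}2^{-I_j}\geq0$, so $c_j(s')\geq0$.
If $s'$ is a $\zero_j$-node, then $I_j=D_j=0$ and $c_j(s')=0$.
By induction, every path spells a run.

\emph{Items 2 and 3.}
The runs in question are fair.
In $T_M(w)$, every node of depth $n$ has letter $w_n$.
The propositions $r_\ell$ of its children are drawn independently, with probabilities $v_\ell(w_nw_{n+1}\ldots)$.
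The auxiliary propositions are added as above, propositions not yet specified are false, and the children of a node are named by their labels.
Constraint (a) is the recursion for $v$.
Constraints (b) and (c) hold because, along a run, $D_j-I_j$ is the current value of counter $j$.
So $T_M(w)\models\Psi_M$, and $T_M(w)\models\Phi_M$ iff $w$ is productive.
If $k=0$, then $v(w_nw_{n+1}\ldots)$ is determined once every counter has been tested again.

\emph{Item 4.}
Let $w$ be the only productive run.
By item~1, in every model all nodes of depth $n$ have letter $w_n$.
The same then holds in every $T\in\cls(\Phi_M)$, so $T$ satisfies the conjuncts beginning with $\AG\AF$.
It also satisfies $\Psi_M$, which is safe.
\qed

\proofof{Lemma~\ref{lem:avg}}
Let $M$ be a machine whose set of outputs is $Y$.
Put $\Avg_Y=\AF\Phi'$, where
\[
\Phi'=\Phi_M\wedge\AX\textstyle\bigwedge_i\big((r_i\wedge\AG e_i)\vee(\neg r_i\wedge\AG\neg e_i)\big).
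\]
If $t\models\Phi'$, then $\val(t)=(\Pr_t(\X r_i))_i$.
This is in $Y$ by Lemma~\ref{lem:sim} and convexity.
If $s\models\Avg_Y$, then by~\eqref{eq:harm} and optional stopping, $\val(s)$ is an average of the values at the first $\Phi'$-nodes below $s$.
Hence $\val(s)\in Y$.

For item~2, take a productive run $w$ with output $y$.
Label $T_M(w)$ with the $e_i$ as $\Phi'$ prescribes, and attach a copy of it as the only child of each leaf of the given PT.
Every path enters one of these copies, since the depth is finite.
\qed

\subsection{Mixing Models}

The following tool is used for Theorems~\ref{thm:conj} and~\ref{thm:finite}.
It rests on the convexity of the constraints imposed by a set of subformulas, which is also exploited in~\cite{BFKK}.

Fix a formula $\Phi$.
The \emph{type} of a node in a total PT is its label together with the set of state subformulas of $\Phi$ that it satisfies.
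We consider probability measures $\mu$ on infinite sequences of pairs (tag, type).
The first pair is fixed, and at each position the tags come from a given finite set containing a symbol $\bot$.
Such a measure defines a finitely branching total PT $T(\mu)$.
Its nodes are the non-empty finite sequences $u$ with $\mu(u)>0$, its edges carry the conditional probabilities, and $u$ has the label of its last type.

Call $\mu$ \emph{consistent} if the following holds for each node $u$ and each subformula $[\varphi]_{\bowtie q}$.
The subformula belongs to the last type of $u$ iff, given $u$, the probability that $\varphi$ holds from the last position of $u$ is ${}\bowtie q$.
Here the arguments of $\varphi$ are read off the recorded types.

\begin{lemma}\label{lem:mix}\
\begin{enumerate}
\item If $\mu$ is consistent, then the type of each node of $T(\mu)$ is its last recorded type.
\item If the states of an MC carry tags, then the law of the sequence of tags and types from a given state is consistent.
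\item Consistency is preserved by countable convex combinations of measures with the same first pair, and by replacing all tags after some position by $\bot$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 follows by induction on subformulas.
For items 2 and~3, note that consistency requires each conditional probability to lie in an interval determined by the last type.
In each construction, the new conditional probability is an average of probabilities lying in that interval.
\qed
\end{proof}

\subsection{Safety}

\proofof{Theorem~\ref{thm:example}}
Let $z$ be an absorbing state with empty label, and let $y$ be a state labelled $\{b\}$ that moves to $z$.
Let $u_\varepsilon$ have empty label and move to $y$ with probability $\varepsilon$, and to $z$ otherwise.

\emph{Claim: a $\pctls$-formula that is false at $z$ is false at $u_\varepsilon$ for all small $\varepsilon>0$.}
We use induction.
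Literals and Boolean connectives are immediate.
If $[\X\Psi]_{\geq q}$ is false at $z$, then $q>0$ and $z\not\models\Psi$, so the probability at $u_\varepsilon$ is at most $\varepsilon<q$.
If $[\Psi_1\W\Psi_2]_{\geq q}$ is false at $z$, then $q>0$ and both arguments are false at $z$.
They are then false at $u_\varepsilon$, where the probability is $0$.

In particular, every $\pctls$-consequence of $[\X b]_{>0}$ holds at $z$, as asserted after Theorem~\ref{thm:conj}.

Now let $\Psi\in\pctls$, and choose $\varepsilon<\frac12$ small enough for all its subformulas.
Put $p=(\frac12-\varepsilon)/(1-\varepsilon)<\frac12$.
Let $s$ and $s'$ have empty label and move to $y$ with probability $p$.
With the remaining probability, $s$ moves to $u_\varepsilon$ and $s'$ moves to $z$.
Then $s\models\Phi_0$ and $s'\not\models\Phi_0$.

For every path subformula $\varphi$ of $\Psi$ of the form $\Psi_1\W\Psi_2$, we have $\Pr_{u_\varepsilon}(\varphi)\leq\Pr_z(\varphi)$.
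Indeed, if the left side is positive, then an argument holds at $u_\varepsilon$, hence at $z$, and the right side is $1$.
With the claim, induction shows that every subformula of $\Psi$ that is true at $s$ is true at $s'$.
So $\Psi\not\equiv\Phi_0$.
\qed

\proofof{Theorem~\ref{thm:conj}}
Intersections of safety properties are safe, which gives one direction.
For the other, let $\Phi\in\pctlg$ be safe, and let $T$ satisfy all its $\pctlx$-consequences.
Suppose that $T\not\models\Phi$.
We construct a PT in $\cls(\Phi)\setminus\Phi$.

\emph{Step 1: a finitely branching part of $T$.}
For each node $s$ choose a margin $\epsilon(s)\in(0,1]$ such that $\Pr_s(\varphi)+\epsilon(s)<q$ for every subformula $[\varphi]_{\geq q}$ of $\Phi$ that is false at $s$.
Choose numbers $\epsilon'(s)\in(0,\epsilon(s)/4]$ that at least halve along every edge.
Starting from the root, keep at each $s$ finitely many children of total probability at least $1-\epsilon'(s)$.
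This gives a finitely branching subtree $T^0$.
From $s\in T^0$, the probability of ever leaving $T^0$ is at most $\epsilon(s)/2$.

\emph{Step 2: models that approximate $T^0$.}
Fix $k\geq2$.
For $s\in T^0$, let $\chi_{s,0}$ describe the label of $s$, and put
\[
\chi_{s,n+1}=\chi_{s,0}\wedge\textstyle\bigwedge_S\big[\X\bigvee_{t\in S}\chi_{t,n}\big]_{>q_{s,S}} .
\]
Here $S$ ranges over the non-empty sets of children of $s$ in $T^0$, and $q_{s,S}$ is a rational with $(1-\frac1k)P(s,S)\leq q_{s,S}<P(s,S)$.
We have $s\models\chi_{s,n}$, and $\neg\chi_{s,n}$ is equivalent to a $\pctlx$-formula.
Hence $\Phi\wedge\chi_{\mathit{root},k}$ has a model $T_k$.

Tag the nodes of a random path of $T_k$ as follows.
The root gets the root of $T^0$ as its tag.
Suppose that the current node has depth $n<k$ and tag $s$, and satisfies $\chi_{s,k-n}$.
By the weighted form of Hall's theorem, the next node can be tagged at random so that each child $t$ of $s$ in $T^0$ is used with probability exactly $(1-\frac1k)P(s,t)$, and only on nodes satisfying $\chi_{t,k-n-1}$.
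In all remaining cases the tag is $\bot$, and it stays $\bot$.
This is an MC on pairs of a node and a tag, and each pair has the type of its node.
So the law $\mu_k$ of the sequence of tags and types is consistent.

Pass to a subsequence, renumbered $\mu_1,\mu_2,\dots$, along which the first pair is constant and the measures converge on all cylinders to a measure $\mu$.
The first type contains $\Phi$.
Call $u$ \emph{main} if $\mu(u)>0$ and $u$ contains no $\bot$, and write $s(u)$ for its last tag.
A main $u$ has the same label as $s(u)$.
Under $\mu(\cdot\mid u)$, the tags follow the transition probabilities of $T$ from $s(u)$ until they would leave $T^0$, and are $\bot$ from then on.

\emph{Step 3: a perturbation of $\mu$.}
Let $\mu^\circ=\sum_{k\geq1}2^{-k}\mu_k$.
Obtain $\mu^{(j)}$ from $\mu^\circ$ by replacing all tags at depths greater than $j$ by $\bot$.
These measures are consistent by Lemma~\ref{lem:mix}.
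There are finitely many main nodes of each depth.
So we can choose $\delta_0,\delta_1,\ldots>0$ such that $\sum_{j\geq n}\delta_j\leq\mu(u)\,\epsilon(s(u))/4$ for every main $u$ of depth $n$.
Put $\delta=\sum_j\delta_j\leq\frac14$ and
\[
\nu=(1-\delta)\mu+\textstyle\sum_{j\geq0}\delta_j\,\mu^{(j)} .
\]

\emph{Step 4: $T(\nu)\not\models\Phi$.}
Let $u$ be main, of depth $n$, and let $s=s(u)$.
As $\mu^{(j)}(u)=0$ for $j<n$, the measure $\nu(\cdot\mid u)$ is a mixture in which $\mu(\cdot\mid u)$ has weight at least $1-\epsilon(s)/2$.
We show by induction on subformulas that whatever is true at a main node $u$ of $T(\nu)$ is true at $s(u)$ in $T$.
Only the case $[\varphi]_{\geq q}$ needs an argument.
Consider a path from $u$ that stays in main nodes and satisfies $\varphi$ in $T(\nu)$.
By the induction hypothesis and monotonicity, its tags form a path satisfying $\varphi$ in $T$.
Under $\mu(\cdot\mid u)$, the probability of leaving the main nodes is at most $\epsilon(s)/2$.
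So the probability of $\varphi$ at $u$ in $T(\nu)$ is at most $\Pr_s(\varphi)+\epsilon(s)$.
This is less than $q$ if the subformula is false at $s$.
Taking $u$ to be the root gives $T(\nu)\not\models\Phi$.

\emph{Step 5: $T(\nu)\in\cls(\Phi)$.}
Fix $n$, and write $\mu|n$ for the marginal up to depth $n$.
Let $Q$ be the convex hull of the finite-dimensional vectors $\mu_k|n$.
Then $\mu|n$ is in the closure of $Q$.
Also, $\mu^\circ|n$ is in the relative interior of $Q$, because a supporting hyperplane through it contains every $\mu_k|n$.
So every convex combination of the two that gives positive weight to $\mu^\circ|n$ is in $Q$.
For $j\geq n$ we have $\mu^{(j)}|n=\mu^\circ|n$.
Hence there is a finite convex combination $\mu'$ of the $\mu_k$ such that
\[
\nu'=\big(1-\textstyle\sum_{j<n}\delta_j\big)\mu'+\sum_{j<n}\delta_j\,\mu^{(j)}
\]
satisfies $\nu'|n=\nu|n$.
By Lemma~\ref{lem:mix}, $T(\nu')\models\Phi$, and $T(\nu')|n=T(\nu)|n$.

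Steps 4 and 5 contradict the safety of $\Phi$.
\qed

\proofof{Theorem~\ref{thm:nosafe}}
Let $\mathcal L$ be the language.
Let $M_n$ be the machine of dimension $0$ that searches the $n$-th tree in an effective list of trees representing all $\Pi^0_1$ subsets of $\N^\omega$.
Write $T_n(w)$ for $T_{M_n}(w)$.
The following sets are $\Sigma^1_1$:
\begin{align*}
R&=\{(e,n,u)\mid e\in\mathcal L,\ \text{some run $w$ of $M_n$ extends $u$ and has }T_n(w)\in P_e\},\\
Z&=\{(e,n,w)\mid e\in\mathcal L,\ \text{$w$ is a run of $M_n$ and }T_n(w)\notin P_e\}.
\end{align*}
Let $(e,n,w)\in Z$.
As $P_e$ is safe, Lemma~\ref{lem:sim}(3) gives an $\ell$ with $(e,n,w|\ell)\notin R$, where $w|\ell$ is the initial part of length $\ell$.
This is a $\Pi^1_1$ condition on $(e,n,w)$ and $\ell$.
By (F2), some $\Pi^1_1$ partial function $g$ selects such an $\ell$ whenever one exists.
Put
\[
N=\{(e,n,w|\ell)\mid(e,n,w)\in Z,\ \text{and }g(e,n,w)=\ell'\text{ holds for no }\ell'\neq\ell\}.
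\]
This set is $\Sigma^1_1$ and disjoint from $R$.
By (F2), there is a $\Delta^1_1$ set $H\supseteq R$ disjoint from $N$.

By (F3), some $M_n$ has exactly one productive run $w^*$, and $w^*$ is not computable from $H$.
The formula $\Phi_{M_n}$ is safe by Lemma~\ref{lem:sim}(4).
Suppose that it defines $P_e$ for some $e\in\mathcal L$.
Consider the tree of finite executions $u$ of $M_n$ such that $(e,n,u')\in H$ for all initial parts $u'$ of $u$.
The run $w^*$ is a branch of it, since $R\subseteq H$.
Every other run $w$ has $(e,n,w)\in Z$, and so it is not a branch, by the choice of $N$.
Thus $w^*$ is the only infinite branch of an $H$-computable tree over a finite alphabet.
Such a branch is computable from $H$, a contradiction.
\qed

\proofof{Theorem~\ref{thm:safecompl}}
The relation $T\in\cls(\Phi)$ is $\Sigma^1_1$, so the statement $\cls(\Phi)\subseteq\Phi$ is $\Pi^1_1$.
For hardness, consider $\Phi_M\wedge\AF b$, where $b$ is fresh.
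If $M$ has no productive run, this formula is unsatisfiable and hence safe.
Otherwise, a model of $\Phi_M$ in which $b$ is false everywhere lies in its closure but violates it.
Now apply (F1).
\qed

\subsection{Liveness}

\proofof{Lemma~\ref{lem:test}}
Use one proposition $e_i$ for each $i$ in the disjoint union of $I_1=\Gamma$ and $I_2=J\times\Gamma\times\Gamma$.
Write $\mathbf 1$ for the all-ones vector and $\mathbf d_i$ for the Dirac distribution at $i$.
For $j\in J$ and $B,C\in\Gamma$, the set
\[
Y(j,B,C)=\big\{\tfrac12\big(\mathbf 1+\mathbf d_C-p,\ \mathbf 1+\mathbf d_{(j,B,C)}-p'\big)\ \big|\ p\in K_j,\ p'\in K\big\}
\]
is a convex $\Sigma^1_1$ subset of the unit cube.
Let
\[
\mathit{Half}(I)=\textstyle\bigwedge_{i\in I}\big([\Diamond\AG e_i]_{\geq1/2}\wedge[\Diamond\AG\neg e_i]_{\geq1/2}\big).
\]
The two events in each conjunct are disjoint, so $\mathit{Half}(I)$ implies that $\val_i=\frac12$ for $i\in I$.
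The formula for the test is
\[
\mathit{Half}(I_2)\wedge\AX\bigvee_{j,B}\Big(B\wedge\mathit{Half}(I_1)\wedge\AX\bigvee_C\big(C\wedge\Avg_{Y(j,B,C)}\big)\Big).
\]

Take a model, and give each child $t$ of the root the class $j$ of a disjunct that it satisfies.
By Lemma~\ref{lem:avg}, the value of each child $u$ of $t$ is given by some $p_u\in K_{j(t)}$ and $p'_u\in K$.
By~\eqref{eq:harm} and $\mathit{Half}(I_1)$, the colour distribution below $t$ is the average of the $p_u$.
So it is in $K_{j(t)}$.
Likewise, by $\mathit{Half}(I_2)$, the joint distribution is the average of all $p'_u$, and so it is in $K$.
Thus the model and its deep prefixes pass the test.

Conversely, let a deep finite-depth PT pass the test.
For each node $u$ of depth $2$, with parent $t$, let $p_u$ be the colour distribution below $t$, and let $p'_u$ be the joint distribution.
Extend the subtree at $u$ by Lemma~\ref{lem:avg}(2) so that it has the corresponding value.
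By~\eqref{eq:harm}, the required values are $\frac12$.
Since every path satisfies $\Diamond\AG e_i$ or $\Diamond\AG\neg e_i$, the $\mathit{Half}$ formulas hold.
\qed

\proofof{Lemma~\ref{lem:rigid}}
\emph{Existence.}
Let $x=\sum_{i\in I}(1-\lambda)\lambda^i$.
The root of $H_x$ has children $t_0,t_1,\dots$, and $t_i$ has colour $\mathsf a$ if $i\in I$ and colour $\mathsf b$ otherwise.
The paths through $t_i$ to leaves of colours $\mathsf a,\mathsf b,\mathsf c,\mathsf h$ have probabilities
\[
(1-x)m\lambda^i,\qquad xm\lambda^i,\qquad m\kappa^i,\qquad m\rho^i,
\]
where leaves of probability $0$ are omitted.
Then $\beta=x\alpha$ and $\alpha(D)=x\alpha_*$.
This gives (R1) and (R3c), and (R2) holds with equality.

For (R3a) and (R3b), assume $S'\neq\emptyset$.
Each $\lambda^i$ exceeds the sum of all later powers, so the least index $i$ in $Z$ belongs to $S$.
Hence $\alpha(S')/\alpha(S)\leq\lambda/(1-\lambda)$ and $\gamma(S')/\gamma(S)\leq\kappa/(1-\kappa)$, which is (R3a).
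If $t_{i+1}\notin S'$, then $\alpha(S')/\alpha(S)\leq\lambda^2/(1-\lambda)=1/12$, and the premise of (R3b) fails.
If $t_{i+1}\in S'$, then $\alpha(S')\geq m\lambda^{i+1}$ and $\alpha(Z)\leq m\lambda^i/(1-\lambda)$, and likewise for $\gamma$.
This gives the conclusion of (R3b).

\medskip\noindent
Now consider any regular PT.

\emph{Step 1: geometric decay.}
If $\alpha(\{t\})=0$, then $\beta(\{t\})=0$, and (R3a) with $S=\emptyset$ gives $\gamma(\{t\})=0$.
List the other children as $t_0,t_1,\dots$ in order of non-increasing $\alpha$.
Write $\alpha_i,\beta_i,\gamma_i$ for their masses, padded with zeros if the list is finite.
Put $A_i=\sum_{j\geq i}\alpha_j$, $B_i=\sum_{j\geq i}\beta_j$ and $G_i=\sum_{j\geq i}\gamma_j$.

Let $A_i>0$, and suppose that $\alpha_i\leq A_i/4$.
The shortest block $S'=\{t_i,\dots,t_\ell\}$ with $\alpha(S')>A_i/4$ has $\alpha(S')\leq A_i/2$.
With $S=\{t_j\mid j>\ell\}$ it violates (R3a).
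So $\alpha_i>A_i/4$.
It follows that $\alpha_i>A_{i+1}$, since otherwise (R3a) fails for $S'=\{t_i\}$ and $S=\{t_j\mid j>i\}$.
Hence (R3) applies to $S=\{t_i\}$ and $S'=\{t_j\mid j>i\}$, and gives
\begin{equation}\label{eq:upper}
A_{i+1}\leq\lambda A_i,\qquad G_{i+1}\leq\kappa G_i .
\end{equation}

Call $i$ \emph{tight} if $\alpha_{i+1}>A_i/10$.
For tight $i$, apply (R3b) to $S'=\{t_{i+1}\}$ and $Z=\{t_j\mid j\geq i\}$ to get
\begin{equation}\label{eq:lower}
\alpha_{i+1}\geq\lambda(1-\lambda)A_i,\qquad\gamma_{i+1}\geq\kappa(1-\kappa)G_i .
\end{equation}

\emph{Step 2: every index is tight.}
Suppose that $N$ is the first index that is not tight.
For $i\leq N$, both $A_i$ and $G_i$ are positive, by (R1) and~\eqref{eq:lower}.
Define
\[
s_i=\frac{A_{i+1}}{A_i},\quad g_i=\frac{G_{i+1}}{G_i},\quad d_i=\kappa-g_i\in[0,\kappa],\quad
h_i=\frac{\sum_{j\geq i}\sqrt{\alpha_j\gamma_j}}{\sqrt{A_iG_i}} .
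\]
Let $\theta=\sqrt{(1-\lambda)(1-\kappa)}/(1-\rho)$.
Then $\theta<0.871$ and
\begin{equation}\label{eq:theta}
\theta=\sqrt{(1-\lambda)(1-\kappa)}+\theta\sqrt{\lambda\kappa}.
\end{equation}
By (R1), $\eta(V)=m/(1-\rho)$, so (R2) gives $h_0\leq\theta$.
We obtain a contradiction by proving $h_i>\theta+d_i$ for $i=N,N-1,\dots,0$.

By~\eqref{eq:upper}, $A_{N+1}\leq\alpha_{N+1}/(1-\lambda)$, so $s_N\leq2/15$.
Hence
\[
h_N\geq\sqrt{(1-s_N)(1-g_N)}>0.93>\theta+d_N .
\]

Let $i<N$, and write $d=d_{i+1}$.
By~\eqref{eq:lower}, $g_i(1-\kappa+d)\geq\kappa(1-\kappa)$, that is, $\kappa/g_i\leq1+d/(1-\kappa)$.
This has two consequences.
First, $d_i\leq g_id/(1-\kappa)\leq2\kappa d$.
Secondly, since $\theta+d/2\leq1-\kappa$,
\[
\sqrt{\kappa/g_i}\,\Big(\theta+\frac d2\Big)\leq\Big(1+\frac d{2(1-\kappa)}\Big)\Big(\theta+\frac d2\Big)\leq\theta+d .
\]
With the induction hypothesis $h_{i+1}>\theta+d$, we obtain
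\[
h_i=\sqrt{(1-s_i)(1-g_i)}+\sqrt{s_ig_i}\;h_{i+1}
>\sqrt{(1-s_i)(1-\kappa)}+\theta\sqrt{s_i\kappa}+\tfrac d2\sqrt{s_i\kappa}.
\]
Here $\frac1{10}<s_i\leq\lambda$.
On this interval, the sum of the first two terms has derivative at most $-\frac12+\frac12\sqrt{10\kappa}<0$ with respect to $s_i$.
So it is at least $\theta$, by~\eqref{eq:theta}.
The third term is at least $2\kappa d\geq d_i$.
Hence $h_i>\theta+d_i$.

\emph{Step 3: the masses.}
Now~\eqref{eq:lower} holds for all $i$, so $s_i(1-s_{i+1})\geq\lambda(1-\lambda)$.
Put $e_i=\lambda-s_i\in[0,\lambda]$.
Then $e_i\leq s_ie_{i+1}/(1-\lambda)\leq e_{i+1}/3$ for all $i$, and therefore $e_i=0$.
Thus $A_i=\lambda^i\alpha_*$ and $\alpha_i=m\lambda^i$, which shows that $x=\alpha(D)/\alpha_*$ is in $\Cantor$.

Condition (R3c), for $S=\{t_i\}$ and $S'=\{t_j\mid j>i\}$, gives $B_{i+1}=\lambda B_i$.
By (R1), $B_0=x\alpha_*$.
Hence $\beta_i=x\alpha_i$ for all $i$, and $\beta(D)=x\,\alpha(D)=x^2\alpha_*$.
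\qed

\proofof{Proposition~\ref{prop:lambda}}
We first describe irregularity by finitely many tests.
Sets $K_j$ that are not mentioned are all of $\Dist(\Gamma)$.

Use three classes, for $S$, $S'$ and the remaining children.
The negations of (R1) and of the body of (R3) are Boolean combinations of rational linear inequalities in the joint distribution.
In disjunctive normal form they are finite unions of convex sets, and each of these gives one test.

For (R2), use two classes, marked and unmarked.
Require that the marked class has positive probability, and take
\[
K_{\mathit{marked}}=\Big\{p\ \Big|\ p(\mathsf h)<\sqrt{(p(\mathsf a)+p(\mathsf b))\,p(\mathsf c)}\Big\}.
\]
This set is convex because the geometric mean is concave.

Add one more test, which requires $(\alpha(D),\beta(D))/\alpha_*$ to lie in the convex hull of $\{(y,y^2)\mid y\in Y\}$.
The hull is $\Sigma^1_1$ by Carath\'eodory's theorem.
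For a regular PT with parameter $x$, the point in question is $(x,x^2)$, by Lemma~\ref{lem:rigid}.
By strict convexity it is in the hull iff $x\in Y$.
Let $\Lambda_Y$ be the disjunction of the formulas that Lemma~\ref{lem:test} provides for all these tests.
\qed

\proofof{Theorem~\ref{thm:live}}
The definition of liveness is $\Pi^1_2$.
Every finite-depth PT has a deep finite-depth extension.
So, by Lemma~\ref{lem:rigid} and Proposition~\ref{prop:lambda}, $\Lambda_Y$ is live iff $Y=\Cantor$.
Write a $\Pi^1_2$-complete set as $\{n\mid\forall y.\,(n,y)\in B\}$, using (F1).
Let $Y_n$ be the image of $\{y\mid(n,y)\in B\}$ under the natural bijection $2^\omega\to\Cantor$.
Then $n\mapsto\Lambda_{Y_n}$ is a many-one reduction.
\qed

\proofof{Corollary~\ref{cor:nolive}}
Otherwise, a $\pctlg$-formula $\Phi$ is live iff there is a $\Psi\in\mathcal F$ all of whose models satisfy $\Phi$.
This condition is $\Sigma^1_2$, contradicting Theorem~\ref{thm:live}.
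\qed

\proofof{Theorem~\ref{thm:finite}}
By Lemma~\ref{lem:sim}, $\AF\Phi_M$ is live iff $M$ has a productive run.
So liveness is $\Sigma^1_1$-hard.
Equivalence of formulas is $\Pi^1_1$, so a sound and complete $\Pi^1_1$ set of formulas would make liveness $\Pi^1_1$, which is impossible.
It remains to prove the upper bound.

Fix $\Phi$ and a finite labelled tree $W$ whose leaves all have the same depth.
The PTs of shape $W$ correspond to the points of the relatively open simplex $\Delta$ of positive distributions on the leaves.
Let $\tau$ range over the finitely many assignments of types to the nodes of $W$ that put $\Phi$ at the root.
Let $C_\tau$ be the set of points of $\Delta$ having a total extension in which the nodes of $W$ have the types $\tau$.
The set $C_\tau$ is convex.
Indeed, tag the nodes of $W$ by themselves and all deeper nodes by $\bot$, and mix two extensions by Lemma~\ref{lem:mix}.
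The formula is live iff, for every $W$, the sets $C_\tau$ cover $\Delta$.
We show that a cover has a countable certificate.

\emph{Claim: suppose that the $C_\tau$ cover $\Delta$, and let $F$ be an affine subspace of the affine hull of $\Delta$.
The points of $\Delta\cap F$ that are interior to no $C_\tau\cap F$ lie in finitely many proper affine subspaces of $F$.}
Interiors are taken in $F$.
Group these points $x$ by the set $I$ of all $\tau$ with $x\in\overline{C_\tau\cap F}$.
Suppose that one group spans $F$.
Then the convex set $\bigcap_{\tau\in I}\overline{C_\tau\cap F}$ has an interior point $y$, which is interior to $C_\tau\cap F$ for every $\tau\in I$.
Take $x$ in the group, and $z$ slightly beyond $x$ on the line from $y$ to $x$.
Then $z\in C_\tau$ for some $\tau\in I$.
So $x$ is interior to $C_\tau\cap F$, a contradiction.
This proves the claim.

Apply the claim recursively, starting from the affine hull of $\Delta$.
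This yields a finite tree of affine subspaces with the following property.
For each $F$ in it, the points of $\Delta\cap F$ outside the children of $F$ are covered by the interiors of countably many simplices of full dimension in $F$, each having all its vertices in a single $C_\tau$.

A certificate consists of these subspaces and simplices, together with an extension witnessing each vertex.
By convexity, a certificate implies that the $C_\tau$ cover $\Delta$.
Being a certificate is a $\Delta^1_1$ condition.
Indeed, the set to be covered has an explicit exhaustion by compact semialgebraic sets.
Each of these must be covered by finitely many of the open simplices, which is an arithmetical condition on the data by quantifier elimination over the reals.
So the statement that every $W$ has a certificate is $\Sigma^1_1$.
\qed

\subsection{Decomposition}

\proofof{Theorem~\ref{thm:dec}}
\emph{Item 1.}
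We use a stuttering argument of the kind that separates CTL from qualitative PCTL~\cite{BK}.
Suppose that $[a\U b]_{>0}=\Psi\cap P$, with $\Psi$ safe and $P$ live.
Let $n$ exceed the nesting depth of $\mathsf X$ in $\Psi$.
Take any total PT whose root $s_0$ has empty label.
Add states $s_1,\dots,s_n$ and $s'$, all labelled $\{a\}$.
The state $s_i$ moves to $s_{i-1}$, and $s'$ moves to $s'$ and to $s_n$ with probability $\frac12$ each.

A formula of $\mathsf X$-depth $i<n$ has the same truth value at all states of $V_i=\{s',s_n,\dots,s_{i+1}\}$.
This follows by induction.
For $\mathsf X$, all successors of states in $V_i$ are in $V_{i-1}$.
For $\U$ and $\W$, the arguments are constant on $V_i$, and almost every path stays in $V_i$ until it reaches $s_{i+1}$.

The unfolding of $s'$ is in the closure of $[a\U b]_{>0}$, since it has an infinite path of $a$-nodes.
So $s'\models\Psi$, and hence $s_n\models\Psi$.
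Thus every total extension of the path labelled $\{a\}^n\emptyset$ satisfies $\Psi$.
One of these extensions is in $P$, but none satisfies $[a\U b]_{>0}$, a contradiction.

\emph{Item 2.}
Let $Y\subseteq\Cantor$ be $\Sigma^1_1$ and not Borel.
Suppose that $\Lambda_Y=S\cap P$, with $S$ Borel and safe, and $P$ live.
If $x\in Y$, then by Proposition~\ref{prop:lambda} every total extension of $H_x$ is in $\cls(\Lambda_Y)\subseteq S$.
If $x\in\Cantor\setminus Y$, then some extension of $H_x$ is in $P$.
It violates $\Lambda_Y$, so it is not in $S$.
Hence
\[
Y=\{x\in\Cantor\mid\text{every total extension of $H_x$ is in }S\}.
\]
This set is coanalytic.
By Suslin's theorem $Y$ is Borel, a contradiction.
\qed

\end{document}
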